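\documentclass[letterpaper,twocolumn,amsmath,amssymb,pre,aps,10pt]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trel}{t_{\rm rel}}

\begin{document}

\title{Flat Histogram Monte Carlo with Bisected Energy Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce Bisected Energy Thresholds (BET), a flat histogram algorithm that needs no energy range, no minimum temperature and no energy bins. It holds its weights at powers of two and finds the energies at which they change by binary search. A single run gives a lower confidence bound on the partition function at any temperature, valid whether or not the run has equilibrated. We prove that this bound reaches relative accuracy $\eps$ within $\tau(B/\eps^2+bB^3/\eps)$ moves, up to logarithmic factors. Here $b$ is the number of bits in the energy, $2^B$ is the range of weights needed, and $\tau$ is a tunneling time of the exactly weighted $1/k$ ensemble. The cost is therefore logarithmic in the number of possible energies. We bound $\tau$ using the relaxation time of any tuned multicanonical or tempering simulation with the same moves, and show that no black-box method can improve the first term. We also give a model on which Stochastic Approximation with a Dynamic update factor (SAD) stays supercooled for an exponential time, while BET converges in polynomial time. BET requires independent samples at infinite temperature. All our results are analytic.
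\end{abstract}

\maketitle

\section{Introduction}

Flat histogram methods replace the Boltzmann factor by a weight that lets one simulation cross free energy barriers and serve many temperatures. The multicanonical method of Berg and Neuhaus~\cite{berg} uses the reciprocal of the density of states. Since that quantity is unknown, the practical difficulty lies in learning the weight.

Wang and Landau (WL) learn it by penalizing each energy as it is visited~\cite{wl}. Belardinelli and Pereyra removed the saturation of the WL error by letting the penalty decay as $1/t$~\cite{bp}. Both versions must be given an energy range. The Stochastic Approximation Monte Carlo (SAMC) method of Liang \emph{et al.} instead needs a time scale $t_0$~\cite{liang}.

Pommerenck \emph{et al.} replaced these inputs by a minimum temperature $T_{\min}$ in their method SAD~\cite{sad}. They found numerically that it converges about as fast as a $1/t$-WL simulation that is told the right range, and it has since been tested on the Ising model~\cite{ising}. These studies give no bound on its convergence time. SAD also needs a bin width. For the 31-atom Lennard-Jones cluster, bins of one tenth of the well depth shifted the heat capacity by more than $20k_B$~\cite{sad}.

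Hesselbo and Stinchcombe proposed weighting a state by $1/k$, where $k$ counts the states of equal or lower energy~\cite{hs}. They observed that this one ensemble dominates every monotone ensemble up to a logarithmic factor. They also gave an iteration for it that needs no bins, without a convergence proof. Nested sampling~\cite{skilling} and diffusive nested sampling~\cite{dns} place levels at estimated quantiles of the energy. Other methods split bins adaptively~\cite{bornn} or expand the entropy in a basis~\cite{farris}.

Existing proofs cover narrower settings. WL-type methods converge asymptotically on a fixed partition~\cite{liang,fort}, and rates are known for a mean-field idealization of adaptive biasing~\cite{llm}. Sharp sample counts are known when canonical samples are supplied at every temperature~\cite{kolm,hk,guo}. Lee \emph{et al.} recently proved relative error bounds for umbrella sampling on a given region, assuming fast mixing on each level set of the collective variable~\cite{emus}.

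In this work, we construct an algorithm whose only settings are the number of moves and a confidence level. Its convergence time at each temperature depends on a single inequality for the \emph{exact} weights. We assume nothing about mixing within a level set, under imperfect weights, or at lower temperatures. The number of possible energies enters only through its logarithm. We know of no earlier guarantee of this kind. We first review the existing methods and show how SAD can fail. We then define BET, prove its error bound, and compare that bound with tuned ensembles and with a lower bound.

\section{Flat histogram methods}

Let $\mu$ be the distribution of configurations at infinite temperature, and write $\mu(u)$ for the average of a function $u$. Moves are proposed by a kernel $Q$ that obeys detailed balance with respect to $\mu$. Given a sampling weight $w$ (the reciprocal of the weight in Ref.~\cite{sad}), a move $x\to y$ is accepted with probability $\min[1,w(y)/w(x)]$. The resulting kernel $P_w$ is reversible with respect to $w\mu$, with Dirichlet form
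\begin{multline}
\cE_w(u,v)=\frac12\iint\mu(dx)\,Q(x,dy)\min[w(x),w(y)]\\
\times[u(x)-u(y)][v(x)-v(y)].
\end{multline}
We write $\cE_w(u)=\cE_w(u,u)$. This quantity can only increase when $w$ increases.

Our goal is to find $F=\mu(f)>0$ for a bounded function $f\ge0$. With $k_B=1$, the choice $f=e^{-E/T}$ gives the ratio of partition functions $Z(T)/Z(\infty)$. The indicator of an energy gives the normalized density of states $D(E)$. Canonical averages follow from ratios of such integrals.

We suppose that the energy is stored in $b$ bits, so that each configuration has a label $a(x)\in\{1,\dots,2^b\}$ that increases with its energy. For double precision, $b=64$. Labels enter only the weights, so $F$ contains no binning error.

\subsection{Wang-Landau, SAMC and SAD}

These methods keep one weight per bin, and reduce the logarithm of the current bin's weight by an update factor after each move. They differ mainly in the schedule for that factor. Since each bin is learned from visits to it, the cost is at least proportional to the number of bins in the range.

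SAD flattens the histogram only on a window $[E_L,E_H]$. Its ends are the lowest and highest energies that have ever held the largest histogram count. Above the window the weight is constant. Below it, the weight continues from $w(E_L)$ as a Boltzmann factor at $T_{\min}$.

\subsection{SAD convergence time}\label{sec:sadtime}

SAD must find new low energies by canonical sampling at $T_{\min}$, and this fails if the disordered phase is metastable there. First-order transitions are known to obstruct tempering in a similar way~\cite{br}.

Consider $N$ sites, with $N\ge8$ a multiple of four, each taking one of $q=N^4$ colors. Let $m$ be the number of sites with the first color, and let $E=-m^2/N$. A move gives a random site a random color. We take $1/T_{\min}=2\ln q$. At this temperature the probability of level $m$, relative to level $0$, is
\begin{equation}
\rho_m=\binom Nm(q-1)^{-m}q^{2m^2/N}.
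\end{equation}
For $m\le N/4$ we have $\rho_m\le[N\sqrt q/(q-1)]^m\le(2/N)^m$, while $\rho_N\ge q^N$. The levels $m\le N/4$ thus carry at most a fraction $2q^{-N}$ of the partition function.

\begin{proposition}\label{prop:sad}
Start SAD from a random configuration, counted in the histogram. With probability at least $1-5/N-t(2/N)^{N/4}$, its first $t$ moves leave $E_L=E_H=0$ and never reach $m=N/4$.
\end{proposition}

\begin{proof}
The initial state has $m=0$ except with probability at most $N/q\le1/N$. Until another level matches the count of level $0$, SAD is the Metropolis chain at $T_{\min}$, whatever its update factor. Until $m$ reaches $N/4$, we may also suppose that moves to $m>N/4$ are rejected.

For this truncated chain, let $V_i$ be the number of steps between the $i$th visit to $0$ and the next, excluding both. The $V_i$ are independent and identically distributed. By Kac's return time formula their mean is $\sum_{m=1}^{N/4}\rho_m\le4/N$. Another level can match level $0$ only if $V_1+\dots+V_i\ge i$ for some $i$. The maximal inequality for running averages bounds the probability of this by $\Ex V_1\le4/N$. Finally, stationarity shows that the chain started at $0$ occupies $N/4$ at any given step with probability at most $\rho_{N/4}$.
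\end{proof}

\subsection{The $1/k$ ensemble}

Let $k(c)$ be the probability under $\mu$ that $a(x)\le c$. For an integer $B\ge1$, define the capped $1/k$ weight
\begin{equation}
w_B(x)=\min\left[\frac1{k(a(x))},\,2^B\right].
\end{equation}
We define the \emph{tunneling time} $\tau=\tau_B(f)$ as the smallest constant for which
\begin{equation}\label{eq:tau}
\frac{\mu(fh^2)}{F}\le\tau\left[\cE_{w_B}(h)+\mu(h^2)\right]
\end{equation}
holds for all bounded $h$. It is large when some $h$ is small at infinite temperature, is large where $f$ is concentrated, and changes only across rarely used moves. We always have $1\le\tau\le\sup f/F$.

Unlike a relaxation time, $\tau$ cannot grow with $B$. A glassy region with negligible share of $F$ need not equilibrate for $\tau$ to be small. Section~\ref{sec:tuned} bounds $\tau$ in terms of familiar relaxation times.

\section{BET Algorithm}

BET takes a number of moves $t\ge2$ and a failure probability $0<\eta\le\frac12$. We set
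\begin{equation}
L=\lceil\log_2t\rceil,\qquad\Lambda=\lceil\ln(7t^2/\eta)\rceil.
\end{equation}
The moves are shared equally among the $L^2$ pairs consisting of a depth $J\in\{2,4,\dots,2^L\}$ and an abandonment rate $\delta\in\{2^{-1},\dots,2^{-L}\}$. Each pair spends half of its share on calibration and half on production.

Both stages are built from \emph{excursions} under a fixed bounded weight $W\ge1$. An excursion starts at a fresh sample $X_1$ from $\mu$. At each step it records its state $X_s$, and then chooses one of three actions with equal probability:
\begin{enumerate}
\item make a Metropolis move with $P_W$;
\item stop with probability $1/W(X_s)$, and otherwise stay;
\item stop with probability $\delta$, and otherwise stay.
\end{enumerate}
Each step counts as one move, and $\ell$ denotes the number of steps. The second action is a return to infinite temperature, as in regenerative simulation~\cite{gt,bk,nrst}. The third limits the time lost in a trap.

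The weight is determined by $J$ integer thresholds:
\begin{equation}
W(x)=\max\left(\{1\}\cup\{2^j:1\le j\le J,\ a(x)\le c_j\}\right).
\end{equation}
Ideally $k(c_j)\approx2^{-j}$. Too many visits can show that a threshold is too high. Too few visits cannot show that it is too low, because the states below it may be hidden. One could start with high thresholds and lower them as evidence arrives, in the spirit of optimistic exploration~\cite{rmax}. However, the evidence might then move a threshold by only one label at a time. We instead use a binary search with backtracking, a device from computation with noisy answers~\cite{feige}.

For each $j$ we keep an increasing list of integers, initially $(0,2^b)$. Its last entry is $u_j$, and the entry before that is the threshold $c_j$. To \emph{bisect} the list is to insert $(c_j+u_j)/2$, which becomes the new threshold; we do nothing if $u_j-c_j=1$. To \emph{retreat} is to delete the last entry, so that the old $c_j$ becomes $u_j$. All gaps between neighboring entries remain powers of two.

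Calibration consists of $4Jb$ blocks of $n=\lceil6\Lambda/\delta\rceil$ excursions each, and follows two rules.
\begin{enumerate}
\item At the start of a block, bisect every list and set the counters $H_1,\dots,H_J$ to zero.
\item After each excursion, add to $H_j$ the number of its steps with $W=2^j$. Whenever $H_j\ge8n$, retreat list $j$ and reset $H_j$ to zero.
\end{enumerate}
A threshold $c_j=0$ collects no counts, so a list never has fewer than two entries. We choose in advance $2\Lambda$ of the calibration excursions, independently and uniformly, and save the weights that they use. If calibration needs more than $t/(2L^2)$ moves, we drop the pair $(J,\delta)$.

In production, each saved weight is used for a separate run of $\lfloor t/(4\Lambda L^2)\rfloor$ moves. Each completed excursion gives a score
\begin{equation}
Y=\frac13\sum_{s=1}^{\ell}\frac{f(X_s)}{W(X_s)}.
\end{equation}
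We will see that $\Ex Y\le F$ for every weight. Poor runs therefore err on the low side, a property also exploited in Ref.~\cite{grosse}, and we can combine runs by taking a maximum. We use the betting construction of confidence bounds~\cite{wsr}. For the first $r$ scores of a run and a stake $\alpha\in\{2^{-1},\dots,2^{-L}\}$, let
\begin{equation}
\Pi_r(y)=\prod_{i=1}^r\left(1-\alpha+\alpha Y_i/y\right).
\end{equation}
The output $\hat F$ is the supremum of all $y>0$ for which $\Pi_r(y)\ge e^\Lambda$ for some run, some $r$ and some $\alpha$. It is zero if there is no such $y$. The moves do not depend on $f$, so one simulation serves every temperature.

BET needs independent samples from $\mu$, which SAD does not. These are immediate for lattice spins and for atoms in a container. Hard cores can be handled by ranking overlapping configurations above all allowed ones and setting $f=0$ on them. In that case $\tau$ includes the cost of removing overlaps.

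\section{Results}

\subsection{BET convergence time}

\begin{theorem}\label{thm}
There is an absolute constant $C$ such that the following hold for every system and every bounded $f\ge0$ with $F>0$.

(a) For every $t\ge2$, the probability that $\hat F>F$ is at most $\eta$.

(b) Let $0<\eps\le\frac12$. If, for some integer $B\ge1$,
\begin{equation}\label{eq:main}
t\ge C\,\tau_B(f)\left(\frac B{\eps^2}+\frac{bB^3}{\eps}\right)\ln^4\frac t\eta,
\end{equation}
then $(1-\eps)F\le\hat F\le F$ with probability at least $1-\eta$.
\end{theorem}

To cover a list of temperatures or energies at once, divide $\eta$ by the length of the list. We prove the theorem by studying first a single excursion, then calibration, and finally production. Throughout, $\lambda=\delta/6\le1/12$, so that $\lambda n\ge\Lambda$.

\subsubsection{A single excursion}

Define the operator $A=I-P_W+1/W+\delta$. It is symmetric in the inner product $\langle u,v\rangle=\mu(Wuv)$, and
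\begin{equation}\label{eq:form}
\langle u,Av\rangle=\cE_W(u,v)+\mu(uv)+\delta\mu(Wuv).
\end{equation}
One step of an excursion has the sub-Markov kernel $K=I-A/3$, whose total mass is at most $1-2\lambda$. Hence $A^{-1}=\frac13\sum_{s\ge0}K^s$ is bounded and preserves positivity. Put
\begin{equation}
g=A^{-1}(1/W),\qquad h=\delta A^{-1}1.
\end{equation}
Both are nonnegative, and $g+h=1$ because $A1=1/W+\delta$. By symmetry, any bounded $\phi$ satisfies
\begin{equation}\label{eq:occ}
\Ex\sum_{s=1}^\ell\phi(X_s)=3\langle1/W,A^{-1}\phi\rangle=3\mu(Wg\phi).
\end{equation}
In particular, the mean length is $\bar\ell=3\mu(Wg)$, and
\begin{equation}\label{eq:low}
\Ex Y=\mu(fg)\le F.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $V=\sum_s\phi(X_s)$ with $0\le\phi\le1$. Then
\begin{equation}
\Ex e^{\lambda V}\le e^{7\lambda\Ex V/3},\qquad
\Ex e^{-\lambda\ell}\le e^{-\lambda\bar\ell/2},
\end{equation}
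and the probability that $\ell>n$ is at most $e^{-2\Lambda}$.
\end{lemma}

\begin{proof}
Given the path up to step $s\le\ell$, the remaining length $\ell-s$ is at least $i$ with probability at most $(1-2\lambda)^i$. This gives the last claim. Since $e^\lambda\le1/(1-\lambda)$, it also bounds the conditional mean of $e^{\lambda(\ell-s)}$ by $2\lambda/[1-(1-2\lambda)e^\lambda]\le2$. Telescoping gives
\[
e^{\lambda V}-1\le\sum_{s=1}^\ell(e^\lambda-1)\phi(X_s)e^{\lambda(\ell-s)}.
\]
Thus $\Ex e^{\lambda V}\le1+2(e^\lambda-1)\Ex V$, and $2(e^\lambda-1)\le24\lambda/11\le7\lambda/3$.

Next, $\ell^2\le2\sum_s(\ell-s+1)$, and each term has conditional mean at most $1/(2\lambda)$. Hence $\Ex\ell^2\le\bar\ell/\lambda$, and $\Ex e^{-\lambda\ell}\le1-\lambda\bar\ell+\lambda^2\Ex\ell^2/2\le1-\lambda\bar\ell/2$.
\end{proof}

The next lemma shows that the weight need not be accurate. It is enough that it be large enough and that excursions be short on average.

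\begin{lemma}\label{lem:score}
Suppose that $W\ge w_B/2$ and $F=1$. Then $\Ex Y^2\le4\tau$. If $\frac23\tau\delta\bar\ell\le v\le1$, then also
\begin{equation}
1-\Ex Y\le v\ln(e/v).
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:tau}, every bounded $\phi$ satisfies
\begin{equation}\label{eq:tauW}
\mu(f\phi^2)\le2\tau\left[\cE_W(\phi)+\mu(\phi^2)\right].
\end{equation}
Let $u=A^{-1}(f/W)\ge0$. We bound $Y^2$ by twice the sum over pairs of steps $s\le s'$, condition on step $s$, and use Eq.~\eqref{eq:occ}. This gives $\Ex Y^2\le2\mu(gfu)\le2\mu(fu)$. Equations~\eqref{eq:form} and~\eqref{eq:tauW}, followed by Jensen's inequality, give
\[
\mu(fu)=\langle u,Au\rangle\ge\frac{\mu(fu^2)}{2\tau}\ge\frac{\mu(fu)^2}{2\tau}.
\]
Hence $\mu(fu)\le2\tau$, which proves the first claim.

The bias is $\mu(fh)$. For $0<\sigma\le1$, we take the inner product of $Ah=\delta$ with the truncation $\phi=\min(h,\sigma)$ and obtain
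\[
\cE_W(h,\phi)+\mu(h\phi)=\delta\mu(Wg\phi)\le\sigma\delta\bar\ell/3.
\]
Truncation is monotone and contracts differences, so the left side is at least $\cE_W(\phi)+\mu(\phi^2)$. Equation~\eqref{eq:tauW} now gives $\mu(f\phi^2)\le v\sigma$, and therefore $\mu(f1_{h\ge\sigma})\le v/\sigma$. It follows that $\mu(fh)\le\int_0^1\min(1,v/\sigma)\,d\sigma=v\ln(e/v)$.
\end{proof}

\subsubsection{Calibration}

\begin{lemma}\label{lem:cal}
Suppose that $J\ge B$ and $100J^2bn\le t/(2L^2)$. With probability at least $1-(2t+2)e^{-\Lambda}$, calibration finishes within its share of moves and saves a weight with
\begin{equation}\label{eq:good}
W\ge w_B/2\quad\text{and}\quad\bar\ell\le208J.
\end{equation}
\end{lemma}

\begin{proof}
We analyze calibration without a limit on its moves. It contains $n_c=4Jbn$ excursions. Let $z_j$ be the largest integer with $k(z_j)<2^{-j}$, so that $0\le z_j<2^b$. Call a retreat \emph{false} if it occurs with $c_j\le z_j$.

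\emph{False retreats are unlikely.} Fix a block and a level $j\ge1$. For each excursion, let $V$ be its number of steps with $W=2^j$ if $c_j\le z_j$, and let $V=0$ otherwise. By Eq.~\eqref{eq:occ}, the mean of $V$ given the past is at most $3\cdot2^jk(z_j)<3$. The threshold is constant between resets of $H_j$, so a false retreat requires the $n$ values of $V$ to sum to at least $8n$. By Lemma~\ref{lem:tail} and Markov's inequality, this has probability at most $e^{7\lambda n-8\lambda n}\le e^{-\Lambda}$.

The same bound applies to the event that a block has at least $8n$ steps with $W=1$. We exclude these events for all blocks and levels, and also the event that some excursion is longer than $n$. The excluded probability is at most $4Jb(J+1)e^{-\Lambda}+n_ce^{-2\Lambda}\le2te^{-\Lambda}$.

\emph{Thresholds are rarely too low.} With no false retreats, $u_j>z_j$ at all times. The gaps $(p,p']$ between neighboring entries of list $j$ partition $(0,u_j]$. Let $G_j$ be the gap that contains $z_j+1$. A retreat removes only the gap $(c_j,u_j]$ with $c_j\ge z_j+1$, so it leaves $G_j$ unchanged.

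Suppose that $c_j<z_j$ at some time in a block. Then $G_j=(c_j,u_j]$, and its length is at least two. The list cannot retreat during the rest of the block, since that retreat would be false. The next bisection therefore halves $G_j$. The lengths of $G_j$ at the ends of such blocks are distinct powers of two between $2$ and $2^b$, so there are at most $b$ such blocks for each $j$.

Consequently, in at least three quarters of the $4Jb$ blocks, $c_j\ge z_j$ holds for all $j$ throughout. In these blocks $W\ge w_B/2$. This is clear where $w_B(x)\le2$. Elsewhere, choose $j\ge1$ with $2^j<w_B(x)\le2^{j+1}$. Then $j<B\le J$ and $k(a(x))<2^{-j}$. Hence $a(x)\le z_j\le c_j$, and $W(x)\ge2^j$.

\emph{Excursions are usually short.} Each retreat removes an entry that a bisection inserted, so list $j$ retreats at most $4Jb$ times. A retreat erases fewer than $9n$ counts, and the end of a block erases fewer than $8n$. There are thus at most $17n_c$ steps with $W=2^j$ for each $j\ge1$, and at most $8n_c$ with $W=1$. The total is at most $25Jn_c=100J^2bn$, which fits in the allotted share.

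Let $\ell_i$ be the length of excursion $i$, and $\bar\ell_i$ its mean given the past. By Lemma~\ref{lem:tail}, $\exp[\lambda\sum_i(\bar\ell_i/2-\ell_i)]$ has mean at most one. Except with probability $e^{-\Lambda}$, we therefore have
\[
\sum_i\bar\ell_i\le2\sum_i\ell_i+2n\le52Jn_c.
\]
At most a quarter of the excursions then have $\bar\ell_i>208J$.

Combining the last two steps, at least half of the excursions use a weight that satisfies Eq.~\eqref{eq:good}. The $2\Lambda$ independent choices all miss them with probability at most $4^{-\Lambda}\le e^{-\Lambda}$.
\end{proof}

\subsubsection{Production}

\begin{proof}[Proof of Theorem~\ref{thm}]
We condition on all calibrations, and imagine each production run continued forever. Its scores are then independent and identically distributed.

(a) By Eq.~\eqref{eq:low}, $\Pi_r(F)$ is a nonnegative supermartingale in $r$ that starts at one. Ville's inequality says that such a process ever reaches $e^\Lambda$ with probability at most $e^{-\Lambda}$. Since $\Pi_r(y)$ is nonincreasing in $y$, the event $\hat F>F$ requires this to happen for some run and stake. There are at most $t$ nonempty runs and $L\le t$ stakes. The probability is therefore at most $t^2e^{-\Lambda}\le\eta$.

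(b) Rescale $f$ so that $F=1$. Choose powers of two $J\ge2$, $\delta$ and $\alpha$ with
\begin{gather*}
B\le J\le2B,\qquad\frac\eps{256\tau}<\alpha\le\frac\eps{128\tau},\\
\frac{\delta_*}2<\delta\le\delta_*=\frac{\eps}{1200\,\tau J\ln(e/\eps)},
\end{gather*}
and let $r=\lceil2048\Lambda\tau/\eps^2\rceil$. For large enough $C$, Eq.~\eqref{eq:main} ensures that $J$, $\delta$ and $\alpha$ lie in the ranges that BET uses. It also ensures that
\[
100J^2bn\le\frac t{2L^2},\qquad624Jr+n\le\left\lfloor\frac t{4\Lambda L^2}\right\rfloor.
\]
Here we used that $L$ and $\Lambda$ are $O(\ln(t/\eta))$, together with $\ln(e/\eps)\le\ln t$ in the first inequality and $\ln(e/\eps)\le1/\eps$ in the second.

Consider a saved weight provided by Lemma~\ref{lem:cal}. By Lemma~\ref{lem:tail} with $\phi=1$, its first $r$ excursions take at most $3\bar\ell r+n\le624Jr+n$ moves, except with probability $e^{-\Lambda}$. They are then all completed.

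Lemma~\ref{lem:score} applies with $v=\eps/[8\ln(e/\eps)]$, and $v\ln(e/v)\le\eps/2$. The variable $\xi=Y/(1-\eps)-1\ge-1$ therefore has $\Ex\xi\ge\eps/2$ and $\Ex\xi^2\le16\tau$. Since $1/(1+z)\le1-z+2z^2$ for $z\ge-\frac12$,
\[
\Ex\frac1{1+\alpha\xi}\le1-\frac{\alpha\eps}2+32\alpha^2\tau\le1-\frac{\eps^2}{1024\tau}.
\]
Thus $1/\Pi_r(1-\eps)$ has mean at most $e^{-2\Lambda}$. By Markov's inequality, $\Pi_r(1-\eps)\ge e^\Lambda$ except with probability $e^{-\Lambda}$, and then $\hat F\ge1-\eps$. Including part (a), the total failure probability is at most $(t^2+2t+4)e^{-\Lambda}\le\eta$.
\end{proof}

\subsection{Comparison with tuned ensembles}\label{sec:tuned}

We now compare BET with simulations that use the same moves and are given their weights for free. The comparison rests on the domination argument of Ref.~\cite{hs}.

\begin{proposition}\label{prop:comp}
Let $w\le2^B$ be a weight with $\mu(w)=1$. Suppose that $P_w$ has relaxation time at most $\trel\ge1$, meaning that $\mathrm{Var}_{w\mu}(h)\le\trel\,\cE_w(h)$ for all bounded $h$. Suppose also that $Mw\ge1$ and $Mw\ge f/F$. Then
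\begin{equation}
\tau_B(f)\le6\kappa M\trel,
\end{equation}
where $\kappa=\max[1,\sup_xw(x)k(a(x))]$. If $w$ is a nonincreasing function of the label, then $\kappa=1$.
\end{proposition}

\begin{proof}
For nonincreasing $w$, we have $w(x)k(a(x))\le\mu(w)=1$. In general $w\le\kappa w_B$, so $\cE_w\le\kappa\cE_{w_B}$. Let $\bar h=\mu(wh)$. Then
\begin{align*}
\mu(fh^2)/F&\le2M\,\mathrm{Var}_{w\mu}(h)+2\bar h^2,\\
\bar h^2&\le2M\,\mathrm{Var}_{w\mu}(h)+2\mu(h^2).
\end{align*}
Together these give Eq.~\eqref{eq:tau} with the stated constant.
\end{proof}

The standard spectral bound on the cost of reweighting from a known $w$ is of order $M\trel/\eps^2$. For monotone weights, the first term of Eq.~\eqref{eq:main} matches it up to a factor $B$ and logarithms. In the following three cases we take one label per distinct energy.

\subsubsection{The ideal SAD ensemble}

Suppose that SAD is given the exact $D(E)$ and the exact window, with $E_H$ maximizing $D(E)$ and $E_L$ maximizing $D(E)e^{-E/T_{\min}}$. Scale its histogram to be $1$ inside the window. It is then $D(E)/D(E_H)$ above the window, and $D(E)e^{(E_L-E)/T_{\min}}/D(E_L)$ below it.

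These values are at most one. They are also at least the canonical probability of $E$ at any $T_{\min}\le T\le\infty$, as one sees by keeping only the term $E_H$ or $E_L$ in $Z(T)$. Proposition~\ref{prop:comp} therefore applies to all these temperatures, and to $D(E)$ at each energy in the window. Here $M$ is the sum of the scaled histogram, and $\kappa=1$ if $D$ increases across the window. BET obtains this guarantee for every $T_{\min}$ without being told any of them.

\subsubsection{Simulated tempering}

Take $R$ temperatures, with $T_1=\infty$, and let $w_i$ be the canonical density at $T_i$ relative to $\mu$. Choose $B$ so that all $w_i\le2^B$. Simulated tempering~\cite{mp} visits $T_i$ with some probability $p_i$. Each step is either a Metropolis move or a change of temperature.

The mixture $w=\sum_ip_iw_i$ is nonincreasing. On functions of the configuration alone, the tempering chain has Dirichlet form at most $\sum_ip_i\cE_{w_i}\le\cE_w$. Thus $P_w$ relaxes at least as fast as the tempering chain. If the latter has relaxation time at most $\trel\ge1$, then $\tau_B\le6\trel/\min_ip_i$ at every temperature of the ladder.

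\subsubsection{Parallel tempering}

Suppose instead that each step either swaps replicas or moves a uniformly chosen one~\cite{hn}, with relaxation time at most $\trel\ge1$. Let neighboring temperatures have overlap $\mu(\min[w_i,w_{i+1}])\ge\omega$. Write $h_i$ and $\sigma_i^2$ for the mean and variance of $h$ at $T_i$.

Swaps leave the test function $\sum_ih(x_i)$ unchanged (compare Ref.~\cite{zheng}). Hence $\sum_i\sigma_i^2\le\trel\,\cE_w(h)$, where $w=\sum_iw_i/R\le w_B$. Comparing $h_i$ and $h_{i+1}$ with the mean of $h$ under their overlap gives $|h_i-h_{i+1}|\le(\sigma_i+\sigma_{i+1})/\sqrt\omega$. Summing along the ladder, we find
\[
\sigma_i^2+h_i^2\le2\mu(h^2)+\frac{9R}\omega\sum_{i'}\sigma_{i'}^2.
\]
Thus $\tau_B\le9R\trel/\omega$ at every temperature of the ladder.

\subsection{The supercooled model}

For a chain on $\{0,\dots,R\}$ with nearest-neighbor moves, $\tau$ is easy to bound. Suppose that $\mu(0)\ge\frac13$, and that each link has
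\[
\mu(j)Q(j,j+1)\min[w_B(j),w_B(j+1)]\ge\gamma.
\]
The Cauchy--Schwarz inequality gives $h(j)^2\le2h(0)^2+2R\,\cE_{w_B}(h)/\gamma$ for every $j$. Hence, for every $f$,
\begin{equation}\label{eq:path}
\tau\le\max(6,2R/\gamma).
\end{equation}

We now return to the model of Sec.~\ref{sec:sadtime}. BET sees a configuration only through $m$, and $m$ is itself a Markov chain. For functions of the energy we may therefore apply Theorem~\ref{thm} to that chain.

Here $\mu(0)\ge1-N/q$ and $\mu(m+1)/\mu(m)\le\frac12$, so $k\le2\mu(m)$ at level $m$. With $B=\lceil N\log_2q\rceil$, this gives $w_B(m)\ge1/[2\mu(m)]$. Since $Q(m,m+1)\ge1/(Nq)$, we can take $\gamma=1/(2Nq)$, and so $\tau\le4N^6$.

BET thus finds $Z(T)$ at any temperature, or $D(E)$ at any energy, in $N^7/\eps^2+N^9/\eps$ moves up to logarithmic factors. By Proposition~\ref{prop:sad}, SAD with high probability makes $N^{N/5}$ moves, for large $N$, without seeing the phase that dominates at $T_{\min}$.

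\subsection{A lower bound for all methods}

We call a method \emph{black-box} if it learns about the system only by evaluating energies, drawing from $\mu$, and drawing from $Q(x,\cdot)$ at configurations of its choice. Related bounds for canonical sampling oracles appear in Refs.~\cite{kolm,guo}.

\begin{proposition}\label{prop:lower}
Let $B\ge2$ be even, $0<\eps\le\frac18$, and $48B\le\tau_0\le24B\,2^{B/2}$. There are two systems with a common $f$ and $\tau_B(f)\le\tau_0$ that have the following property. Any black-box method that estimates $F$ on both to relative error $\eps$, with probability at least $\frac23$, needs a budget of at least $cB\tau_0/\eps^2$ draws. Here $c>0$ is an absolute constant.
\end{proposition}

\begin{proof}
Take states $0,\dots,B$ with energies $E=-j$, and let $f$ be the indicator of state $B$. For $s=1$ or $s=1+8\eps/B$, set
\[
\mu_s(j)=2^{-j-1}s^{\max(j-B/2,\,0)},\qquad1\le j\le B,
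\]
and give the remaining mass to state $0$. Since $s^{B/2}\le\sqrt e$ and $s\le\frac32$, we have $\mu_s(0)\in[\frac13,\frac34]$. All ratios $\mu_s(j)/\mu_s(j-1)$ lie in the same interval.

Let $p=24B/\tau_0$, so that $2^{-B/2}\le p\le\frac12$. Define $Q(j,j-1)=p$ and $Q(j-1,j)=p\mu_s(j)/\mu_s(j-1)$, with the chain otherwise staying put. Then $w_B(j)\ge1/[4\mu_s(j)]$, and Eq.~\eqref{eq:path} with $\gamma=p/12$ gives $\tau\le\tau_0$.

The two values of $F$ differ by a factor of at least $1+4\eps$, which exceeds $(1+\eps)/(1-\eps)$. The method must therefore distinguish the two systems. One draw from $\mu$ has $\chi^2$ divergence $O(2^{-B/2}\eps^2/B^2)$ between them. For one draw from $Q(j,\cdot)$, the hopping probabilities are of order $p$ and differ by a relative amount $O(\eps/B)$, while the holding probability is at least $\frac18$. Its $\chi^2$ divergence is thus $O(p\eps^2/B^2)$.

Relative entropy is at most the $\chi^2$ divergence. By the chain rule, $t$ adaptive draws therefore have relative entropy $O(tp\eps^2/B^2)$. Pinsker's inequality requires this to be at least $\frac29$. Hence $t$ is at least a constant times $B^2/(p\eps^2)=B\tau_0/(24\eps^2)$.
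\end{proof}

The method in this proof may know both systems, and hence the ideal weights to within a factor of two. For $\eps\le1/(bB^2)$ the first term of Eq.~\eqref{eq:main} dominates. In that regime BET is optimal in the worst case up to logarithmic factors, even against methods that know the weights.

\section{Conclusions}

BET removes the minimum temperature and the bin width that SAD requires, and it comes with a finite-time error bound. The bound holds separately at each temperature, is linear in the tunneling time of the exact $1/k$ ensemble, and is logarithmic in the number of possible energies. Its leading term cannot be improved by a black-box method. On a model with a first-order transition, BET converges in polynomial time while SAD needs exponential time.

These results have limits. BET needs independent samples at infinite temperature. The user does not know $\tau$, so only the lower confidence bound can be certified from a run. We do not know whether the calibration term $bB^3\tau/\eps$ is optimal. Finally, our constants are large and we have run no simulations, so we make no claim that BET is faster than SAD on the square-well fluid or the Lennard-Jones cluster, where SAD is known to work well.

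\begin{thebibliography}{99}
\bibitem{berg} B. A. Berg and T. Neuhaus, Phys. Rev. Lett. \textbf{68}, 9 (1992).
\bibitem{wl} F. Wang and D. P. Landau, Phys. Rev. Lett. \textbf{86}, 2050 (2001).
\bibitem{bp} R. E. Belardinelli and V. D. Pereyra, Phys. Rev. E \textbf{75}, 046701 (2007).
\bibitem{liang} F. Liang, C. Liu, and R. J. Carroll, J. Am. Stat. Assoc. \textbf{102}, 305 (2007).
\bibitem{sad} J. K. Pommerenck, T. T. Simpson, M. A. Perlin, and D. Roundy, arXiv:1906.08822.
\bibitem{ising} J. K. Pommerenck and D. Roundy, arXiv:2001.05524.
\bibitem{hs} B. Hesselbo and R. B. Stinchcombe, Phys. Rev. Lett. \textbf{74}, 2151 (1995).
\bibitem{skilling} J. Skilling, Bayesian Anal. \textbf{1}, 833 (2006).
\bibitem{dns} B. J. Brewer, L. B. P\'artay, and G. Cs\'anyi, Stat. Comput. \textbf{21}, 649 (2011).
\bibitem{bornn} L. Bornn, P. E. Jacob, P. Del Moral, and A. Doucet, arXiv:1109.3829.
\bibitem{farris} A. C. K. Farris, Y. W. Li, and M. Eisenbach, arXiv:1811.07715.
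\bibitem{fort} G. Fort, B. Jourdain, E. Kuhn, T. Leli\`evre, and G. Stoltz, Math. Comp. \textbf{84}, 2297 (2015).
\bibitem{llm} T. Leli\`evre, X. Lin, and P. Monmarch\'e, arXiv:2501.17979.
\bibitem{kolm} V. Kolmogorov, arXiv:1608.04223.
\bibitem{hk} D. G. Harris and V. Kolmogorov, arXiv:2007.10824.
\bibitem{guo} H. Guo, H. Liu, X. Yang, Y. Yin, and Y. Zhang, arXiv:2609.20337.
\bibitem{emus} H. Lee, M. Santana-Gijzen, and J. Weare, arXiv:2610.18717.
\bibitem{br} N. Bhatnagar and D. Randall, in \emph{Proc. 15th ACM-SIAM Symposium on Discrete Algorithms} (2004), p. 478.
\bibitem{gt} C. J. Geyer and E. A. Thompson, J. Am. Stat. Assoc. \textbf{90}, 909 (1995).
\bibitem{bk} A. E. Brockwell and J. B. Kadane, J. Comput. Graph. Stat. \textbf{14}, 436 (2005).
\bibitem{nrst} M. Biron-Lattes, T. Campbell, and A. Bouchard-C\^ot\'e, arXiv:2309.05578.
\bibitem{rmax} R. I. Brafman and M. Tennenholtz, J. Mach. Learn. Res. \textbf{3}, 213 (2002).
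\bibitem{feige} U. Feige, P. Raghavan, D. Peleg, and E. Upfal, SIAM J. Comput. \textbf{23}, 1001 (1994).
\bibitem{grosse} R. B. Grosse, Z. Ghahramani, and R. P. Adams, arXiv:1511.02543.
\bibitem{wsr} I. Waudby-Smith and A. Ramdas, arXiv:2010.09686.
\bibitem{mp} E. Marinari and G. Parisi, Europhys. Lett. \textbf{19}, 451 (1992).
\bibitem{hn} K. Hukushima and K. Nemoto, J. Phys. Soc. Jpn. \textbf{65}, 1604 (1996).
\bibitem{zheng} Z. Zheng, Stoch. Proc. Appl. \textbf{104}, 131 (2003).
\end{thebibliography}

\end{document}
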